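\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\V}{\mathrm{V}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\bo}{\bar{\omega}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bz}{\bar{z}}
\newcommand{\bt}{\bar{t}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vz}{\vec{z}}
\DeclareMathOperator{\tr}{tr}

\title{Symmetry classes of alternating-sign matrices from one corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kuperberg's product formulas for
alternating-sign matrices (ASMs), vertically symmetric ASMs, and half-turn and
quarter-turn symmetric ASMs of even order.  All four numbers are entries or
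traces formed from one corner transfer matrix.  The local part of the proof
consists of three identities among linear forms.  The global part is one
column reduction in a Vandermonde-type determinant built from a cubic
polynomial.  We need neither the Izergin--Korepin determinant nor its
relatives, and we use no Pfaffians and no reflection equation.
\end{abstract}

\section{Introduction}
\label{s:intro}

An \emph{alternating-sign matrix} (ASM) is a square matrix with entries $0$
and $\pm1$ in which every row and column has partial sums $0$ or $1$ and total
sum $1$.  The product formula for the number of ASMs was conjectured by Mills,
Robbins, and Rumsey \cite{MRR} and proved by Zeilberger \cite{Z}.  Kuperberg
\cite{K1} derived it again from square ice, and then \cite{K2} extended his
method to three symmetry classes, confirming conjectures of Mills and Robbins
\cite{R}.  He first expresses each partition function by determinants or
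Pfaffians, of the kind found by Izergin \cite{I} and Tsuchiya \cite{T}.  He
then evaluates these along suitable curves of parameters.

The second step has since been simplified.  At the cube root of unity that
corresponds to plain enumeration, Stroganov \cite{S1,S2}, Razumov and Stroganov
\cite{RS1}, and Okada \cite{O} converted the determinants and Pfaffians into
Schur functions and symplectic characters.  Parts of the first step can be
bypassed too, and this is the work closest to ours.  For unrestricted ASMs,
Fonseca and Zinn-Justin \cite[Appendix B]{FZ} check directly that the Schur
function obeys Korepin's recurrence \cite{Ko}.  Aval and Duchon \cite{AD},
building on \cite{RS2}, reduce the quarter-turn count to the half-turn and
unrestricted counts without Pfaffians.  The product of Schur functions for the
half-turn class also arises in a loop model \cite{DZZ}.  For the vertical
class, the square ice proofs that we know begin with Tsuchiya's determinant,
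which rests on the reflection equation.  Fischer \cite{F} has a short proof for
unrestricted ASMs that avoids square ice, but it relies on a determinant
evaluation of Andrews.

Here we prove all four formulas together and from the definitions.  We keep
the scheme of Korepin and Kuperberg, which is to establish a symmetry, force
some entries, and interpolate.  Three observations make it short.

\begin{enumerate}
\item Every class is assembled from one matrix $Q$, a corner transfer matrix in
the sense of Baxter \cite[Chapter 13]{B}.  The two rotational classes are
traces, so their symmetry takes one line each.

\item In the vertical class we interpolate in the parameter of the top pair of
rows.  Pairs of rows then never have to be exchanged, and the reflection
equation disappears.  The one boundary relation that remains is already among
the identities that give the Yang--Baxter equation.

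\item The Schur functions and the symplectic character are the same
determinant, formed from the cubics $z^3$ and $z^3-3z$.  Its recurrence says
that a cubic with two known roots has one more.
\end{enumerate}

The closed forms that we reach (Theorem~\ref{th:z}) are, up to normalization,
those of Stroganov, Razumov, and Okada; only the route to them is new.  The
proof assumes nothing beyond the Vandermonde determinant.

\section{Statement of results}
\label{s:results}

Let $A(n)$ count the ASMs of order $n$.  Let $A_\V(n)$, $A_\HT(n)$, and
$A_\QT(n)$ count those that are fixed by reflection in the vertical axis, by a
half turn, and by a quarter turn.  Indices run from $1$ to $n$ when no other
range is given.

\begin{theorem}[Zeilberger, Kuperberg]
\label{th:main}
For every $n \ge 1$,
\begin{align*}
A(n) &= (-3)^{\binom n2}\prod_{i,j}\frac{3(j-i)+1}{j-i+n}, \\
A_\V(2n+1) &= (-3)^{n^2}\prod_{\substack{i,j\le 2n+1\\ 2\mid j}}
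    \frac{3(j-i)+1}{j-i+2n+1}, \\
\frac{A_\HT(2n)}{A(n)} &= (-3)^{\binom n2}\prod_{i,j}\frac{3(j-i)+2}{j-i+n}, \\
A_\QT(4n) &= A_\HT(2n)\,A(n)^2.
\end{align*}
\end{theorem}

This is Theorem 2 of \cite{K2}.

\section{Square ice in a corner}
\label{s:ice}

We fix the notation
$$\omega = e^{2\pi\sqrt{-1}/3}, \qquad \bx = x^{-1}, \qquad
\alpha(x,y) = \frac{x-\omega y}{1-\omega} = \frac{\omega x-\bo y}{\omega-\bo}.$$
Note that $\alpha(x,x)=x$.

A \emph{block} is a rectangular matrix with entries $0$ and $\pm1$ whose
partial sums, taken from the left in each row and from the top in each column,
are all $0$ or $1$.  Every $-1$ in a block has a $1$ somewhere above it and a
$1$ somewhere to its left.  In particular, the first row and the first column
each contain no $-1$ and at most one $1$.

Draw a block as a grid of cells and write the partial sums on their sides.  A
cell with entry $m$ has values $h$ on the left, $v$ on top, $h+m$ on the right,
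and $v+m$ on the bottom.  The six possible cells are the six vertices of square
ice.  Label each row and column with a variable, and give a cell with row label
$x$ and column label $y$ the weight
$$\begin{array}{c|c|c|c}
m=1 & m=-1 & m=0,\ h=v & m=0,\ h\ne v \\ \hline
1 & xy & \alpha(x,y) & \alpha(y,x)
\end{array}$$
The weight of a block is the product of the weights of its cells.

For row labels $\vx$ and column labels $\vy$, let $Q(\vx;\vy)$ be the following
matrix, indexed by words in $0$ and $1$.  Its entry $Q(\vx;\vy)_{s,r}$ is the
total weight of the blocks with row sums $s_i$ and column sums $1-r_j$.  Let
$$\vx=(x_1,\ldots,x_n), \qquad \vy=(y_1,\ldots,y_n), \qquad
\vz=(z_1,\ldots,z_{2n})=(x_1,y_1,\ldots,x_n,y_n).$$
Our four partition functions are
\begin{align*}
Z &= Q(\vx;\vy)_{1\cdots1,\,0\cdots0}, \\
Z_\HT &= \tr Q(\vx;\vy)\,Q(\vy;\vx), \\
Z_\QT &= \tr Q(\vz;\vz), \\
Z_\V &= \sum_s Q(x_1,\bx_1,\ldots,x_n,\bx_n;\vy)_{s,\,0\cdots0}
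    \prod_i K(x_i)_{s_{2i-1}s_{2i}},
\end{align*}
where the vector $K(x)$ has components
$$K(x)_{01}=\alpha(\omega,\bx), \qquad K(x)_{10}=-\alpha(x,\omega), \qquad
K(x)_{00}=K(x)_{11}=0.$$
The last definition is a case of the U-turn boundary of \cite{T,K2}.  All four
functions equal $1$ when $n=0$.

\begin{lemma}
\label{l:count}
When all variables are $1$,
$$Z=A(n), \qquad Z_\HT=A_\HT(2n), \qquad Z_\QT=A_\QT(4n), \qquad
|Z_\V|=A_\V(2n+1).$$
\end{lemma}

\begin{proof}
Every cell now has weight $1$, which settles the first case.

One sequence followed by the reversal of another is a legal row or column of an
ASM exactly when both have partial sums $0$ or $1$ and their totals add up to
$1$.  Take a half-turn symmetric matrix of even order.  Let $B$ be its upper
left quadrant, and let its upper right quadrant be $C$ turned clockwise by a
right angle.  Its row $i$ is row $i$ of $B$ followed by column $i$ of $C$
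reversed.  Its column $j$ is column $j$ of $B$ followed by row $j$ of $C$
reversed.  The other rows and columns are reversals of these.  So the matrix is
an ASM exactly when $(B,C)$ is a pair of blocks counted by $\tr Q^2$.  It is
quarter-turn symmetric exactly when $C=B$, and these blocks are counted by
$\tr Q$.

Each row of a vertically symmetric ASM of order $2n+1$ is a palindrome with sum
$1$, so its middle entry is not $0$.  The middle column is therefore
$1,-1,\ldots,-1,1$, and the $n$ columns to its left have row sums
$0,1,0,\ldots,1,0$.  Their top row is zero.  Discarding it gives a bijection
with the $2n\times n$ blocks that have $s=1010\cdots10$ and all column sums
$1$.  Since $K(1)_{01}=0$ and $K(1)_{10}=\omega^2$, these are the blocks that
$|Z_\V|$ counts.
\end{proof}

\section{Local identities}
\label{s:local}

Given $x$, $x'$, and $y$, abbreviate
\begin{gather*}
a=\alpha(x,y), \qquad b=\alpha(y,x), \qquad
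a'=\alpha(x',y), \qquad b'=\alpha(y,x'), \\
\rho=\alpha(x',x), \qquad \delta=\frac{x-x'}{\omega-\bo}.
\end{gather*}
Everything in this section follows from the three identities
\begin{equation}
\label{e:three}
x'a+\delta b'=\rho a', \qquad \delta a+xb'=\rho b, \qquad ab'+\delta y=a'b.
\end{equation}
To check them, multiply by $(\omega-\bo)^2$.  Both sides become, respectively,
$$\bo x'^2-xx'-x'y+\omega xy, \qquad \omega x^2-xx'-xy+\bo x'y, \qquad
\bo x'y-xx'-y^2+\omega xy.$$

Consider two adjacent cells in a column labelled $y$, with row label $x$ above
$x'$ and with the value $v$ on top.  Let $T_v$ be the matrix of their weights.
Its rows are indexed by the two left values and its columns by the two right
values, upper value first, in the order $00,01,10,11$.  The table of weights
gives
$$T_0=\begin{pmatrix} aa'&a&b'&0\\ 0&ab'&x'y&a'\\ 0&0&ba'&b\\ 0&0&0&bb'
\end{pmatrix}, \qquad
T_1=\begin{pmatrix} bb'&0&0&0\\ x'yb&ba'&0&0\\ xya'&xy&ab'&0\\
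0&xyb'&x'ya&aa' \end{pmatrix}.$$
Let $\widetilde T_v$ be the same matrix with $x$ and $x'$ exchanged, and let
$$R=R(x,x')=\begin{pmatrix} \rho&0&0&0\\ 0&x'&\delta&0\\ 0&\delta&x&0\\
0&0&0&\rho \end{pmatrix}.$$

\begin{lemma}[Yang--Baxter equation]
\label{l:ybe}
For $v=0,1$ we have $T_vR=R\widetilde T_v$.
\end{lemma}

\begin{proof}
Multiply out.  In each entry the two sides either agree term by term, or their
equality is one of the identities \eqref{e:three} multiplied by $1$, $x$, $x'$,
$xy$, or $x'y$.
\end{proof}

For a vector $\vx$, let $\sigma_i\vx$ be the vector with $x_i$ and $x_{i+1}$
exchanged.  Let $R_i(\vx)$ be $R(x_i,x_{i+1})$ acting on letters $i$ and $i+1$
of a word, and let $\rho_i(\vx)=\alpha(x_{i+1},x_i)$.

\begin{lemma}[Exchange relations]
\label{l:exchange}
For blocks of any size,
$$R_i(\vx)\,Q(\vx;\vy)=\rho_i(\vx)\,Q(\sigma_i\vx;\vy), \qquad
Q(\vx;\sigma_j\vy)\,R_j(\vy)=\rho_j(\vy)\,Q(\vx;\vy).$$
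\end{lemma}

\begin{proof}
The value below the two cells is $v$ plus the sum of the right values minus the
sum of the left values.  Since $R$ preserves these sums, Lemma~\ref{l:ybe}
still holds if the bottom value is prescribed as well.  Now take a strip of two
rows, with all values along its top and bottom prescribed.  Its weight matrix
$T$ is a product of such matrices, one for each column, so
$TR=R\widetilde T$.

Rows $i$ and $i+1$ of a block have left values $00$.  Row $00$ of
$TR=R\widetilde T$ reads $(TR)_{00,s}=\rho\,\widetilde T_{00,s}$.  Multiply by
the weight of the other rows and sum.  As $R$ is symmetric, this is the first
relation.

For the second, turn the block clockwise by a right angle, together with its
labels, and replace each value $v$ along the former columns by $1-v$.  A cell
keeps its entry $m$, and its new left and top values are $1-v-m$ and $h$.  If
$m=0$, the turn exchanges the two labels and also exchanges the cases $h=v$ and
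$h\ne v$.  So no weight changes.  Columns $j$ and $j+1$ become a strip, with
$y_j$ on top, whose left values are $r_jr_{j+1}$ and whose right values are
$11$.  Column $11$ of $TR=R\widetilde T$ reads
$\rho\,T_{r,11}=(R\widetilde T)_{r,11}$, which gives the second relation.
\end{proof}

Put $\phi(x)=\alpha(\bx,x)$.  The next lemma is the fish equation of \cite{K2}
for our weights.

\begin{lemma}[Fish equation]
\label{l:fish}
We have $R(x,\bx)\,K(\bx)=\phi(\bx)\,K(x)$.
\end{lemma}

\begin{proof}
Take $x'=\bx$ and $y=\omega$.  The non-zero components of $K(x)$ are $(b',-a)$,
and those of $K(\bx)$ are $(b,-a')$.  The claim is that
$x'b-\delta a'=\alpha(x,x')b'$ and $xa'-\delta b=\alpha(x,x')a$.  These are the
first two identities \eqref{e:three} with $x$ and $x'$ exchanged.
\end{proof}

\section{One determinant}
\label{s:det}

For a monic cubic $P$ and $d\in\{1,2\}$, let $M$ be the $2n\times2n$ matrix
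whose $k$th row lists the values at $z=z_k$ of
$$1,\quad z^d,\quad P,\quad z^dP,\quad \ldots,\quad P^{n-1},\quad z^dP^{n-1}.$$
Then
$$D_{P,d}(\vz)=3^{-\binom n2}\,\frac{\det M}{\prod_{k<l\le2n}(z_l-z_k)}$$
is a symmetric polynomial.  Its degree in each variable is at most
$3(n-1)+d-(2n-1)=n+d-2$.  With $w(z)=z+\bz$, we set
$$S_d=D_{z^3,\,d}(\vz), \qquad
S_\V=D_{z^3-3z,\,1}\bigl(w(z_1),\ldots,w(z_{2n})\bigr).$$

We write $f\doteq g$ if $f=cg$ for a complex constant $c$ with $|c|=1$.  Such
constants will not matter, because in the end we compute positive integers.

\begin{theorem}
\label{th:z}
The partition functions are
\begin{align*}
Z &\doteq S_1, &
Z_\QT &\doteq z_1\cdots z_{2n}\,S_1^3S_2, \\
Z_\HT &\doteq S_1S_2, &
Z_\V &\doteq 3^{-\binom n2}S_\V\prod_i\phi(x_i)\,\alpha(y_i,1)\,y_i^{n-1}.
\end{align*}
\end{theorem}

We show that the two sides have the same symmetries, the same recurrence, and
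small degree.

\begin{lemma}
\label{l:sym}
Both sides of each formula in Theorem~\ref{th:z} are symmetric in $\vy$.  In
the half-turn case they are also invariant under $\vx\leftrightarrow\vy$, and
in the quarter-turn case they are symmetric in $\vz$.  In the vertical case,
after division by $\phi(x_1)$, they are invariant under $x_1\mapsto\bx_1$.
\end{lemma}

\begin{proof}
This is clear for the right sides.  For the left sides we use
Lemma~\ref{l:exchange}.  The matrix $R_j(\vy)$ multiplies the word $0\cdots0$
by $\rho_j(\vy)$, so $Z$ and $Z_\V$ are symmetric in $\vy$.  For the traces,
with the arguments of $R_j$ and $\rho_j$ omitted,
\begin{gather*}
\rho_j\tr Q(\vx;\sigma_j\vy)Q(\sigma_j\vy;\vx)
 =\tr Q(\vx;\sigma_j\vy)R_jQ(\vy;\vx)
 =\rho_j\tr Q(\vx;\vy)Q(\vy;\vx), \\
\rho_j\tr Q(\sigma_j\vz;\sigma_j\vz)
 =\tr R_jQ(\vz;\sigma_j\vz)=\tr Q(\vz;\sigma_j\vz)R_j
 =\rho_j\tr Q(\vz;\vz).
\end{gather*}
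The cyclic property of the trace also exchanges $\vx$ with $\vy$ in $Z_\HT$.
Finally, $x_1\mapsto\bx_1$ exchanges the first two row labels in $Z_\V$, which
multiplies $Q$ on the left by $R(x_1,\bx_1)/\phi(x_1)$.  Since $R$ is
symmetric, we may apply it to $K(\bx_1)$ instead, and Lemma~\ref{l:fish} gives
\begin{equation}
\label{e:flip}
\phi(x_1)\,Z_\V|_{x_1\mapsto\bx_1}=\phi(\bx_1)\,Z_\V. \qedhere
\end{equation}
\end{proof}

\begin{lemma}
\label{l:rec}
Specialize $z_1=\omega z_2$ by putting $z_1=\bo t$ and $z_2=\omega t$, and let
$$\Pi=3^{1-n}\prod_{k=3}^{2n}(z_k-t), \qquad
\Pi_\V=3^{1-n}\prod_{k=3}^{2n}\bigl(w(z_k)-w(t)\bigr).$$
Then each side of Theorem~\ref{th:z} is, up to $\doteq$, the same expression
for $n-1$ in the variables $z_3,\ldots,z_{2n}$, multiplied by
$$\begin{array}{c|c|c|c}
Z & Z_\HT & Z_\QT & Z_\V \\ \hline
\rule{0pt}{2.6ex}\Pi & t\,\Pi^2 & z_1z_2\,t\,\Pi^4 &
\phi(x_1)\,\alpha(y_1,1)\,\Pi_\V\prod_{j\ge2}(y_1y_j/3)
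\end{array}$$
\end{lemma}

\begin{proof}
\emph{The right sides.}  Suppose that $P(z)-c=(z-z_1)(z-z_2)(z-t)$.  Working
from right to left in $M$, subtract from each column $c$ times the column two
places before it.  The columns become $1$, $z^d$, and $P-c$ times the columns
for $n-1$.  The first two rows now vanish outside the first two columns, so
$\det M$ is the determinant for $n-1$ times
$$(z_2^d-z_1^d)\prod_{k\ge3}(z_k-z_1)(z_k-z_2)(z_k-t).$$
After division by the Vandermonde product, $D_{P,d}$ gains the factor
$(z_1+z_2)^{d-1}\Pi$.  For $P=z^3$ the three roots are $\bo t$, $\omega t$, and
$t$, so $S_d$ gains $(-t)^{d-1}\Pi$.  For $P=z^3-3z$ we have
$P(w(z))=z^3+\bz^3$, so the three roots are $w(\bo t)$, $w(\omega t)$, and
$w(t)$, and $S_\V$ gains $\Pi_\V$.  All four factors follow.

\emph{The left sides.}  The specialization gives
\begin{equation}
\label{e:third}
\alpha(z_1,z_2)=0, \qquad \alpha(z_2,z_1)=-t, \qquad
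\alpha(z,z_1)\doteq\alpha(z_2,z)\doteq\frac{z-t}{\sqrt3}.
\end{equation}
We need only consider blocks of non-zero weight.  In them, a cell with row
label $z_1$, column label $z_2$, and $h=v=0$ must contain a $1$.  In each case
below this determines some rows and columns.  Deleting them changes none of the
remaining partial sums, and leaves an arbitrary configuration of the same kind
for $n-1$.  So the factor is the weight of what we delete.

In $Z$, the $(1,1)$ entry is $1$, and the rest of the first row and column is
zero.  These cells have weight
$\prod_{j\ge2}\alpha(y_j,x_1)\alpha(y_1,x_j)\doteq\Pi$.

In $Z_\HT$, the same is true of the first block $B$.  The trace then makes the
first row and column of the second block $C$ sum to $0$, so they are zero.
They have weight
$\alpha(y_1,x_1)\prod_{j\ge2}\alpha(y_1,x_j)\alpha(y_j,x_1)\doteq t\,\Pi$.

In $Z_\QT$, the sums of row $k$ and column $k$ add up to $1$.  So the $(1,1)$
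entry is $0$, and therefore the $(1,2)$ entry is $1$.  The rest of row~1 is
zero, and so is column~1.  Then column~2 has no $-1$, so the rest of it is
zero.  Then row~2 has sum $0$ and no $-1$, so it is zero.  The top left
$2\times2$ square has weight $z_1z_2\,\alpha(z_2,z_1)$.  For $k\ge3$, the cells
$(1,k)$ and $(k,1)$ have weight $\alpha(z_k,z_1)$, and the cells $(2,k)$ and
$(k,2)$ have weight $\alpha(z_2,z_k)$.  The product is
$\doteq z_1z_2\,t\,\Pi^4$.

In $Z_\V$, the $(1,1)$ entry is $1$, and the rest of the first row and column
is zero.  The vector $K$ makes row~2 sum to $0$, and this row has no $-1$, so
it is zero.  The component $K(x_1)_{10}$ and the cell $(2,1)$ contribute
$$-\alpha(x_1,\omega)\doteq\alpha(y_1,1), \qquad
\alpha(y_1,\bx_1)\doteq\phi(x_1).$$
For each $j\ge2$, the two deleted cells in column $y_j$ and the two in rows
$x_j,\bx_j$ contribute
\begin{align*}
\alpha(y_j,x_1)\,\alpha(\bx_1,y_j)&\doteq\tfrac13(y_j-t)(y_j-\bt)
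    =\tfrac13y_j\bigl(w(y_j)-w(t)\bigr), \\
\alpha(y_1,x_j)\,\alpha(y_1,\bx_j)&\doteq\tfrac13(x_j-t)(\bx_j-t)
    \doteq\tfrac13y_1\bigl(w(x_j)-w(t)\bigr).
\end{align*}
The product is the stated factor.
\end{proof}

\begin{lemma}
\label{l:deg}
The functions in Table~\ref{t:deg} are polynomials in the indicated variable,
of at most the indicated degree.  The same holds with the right sides of
Theorem~\ref{th:z} in place of the partition functions.
\end{lemma}

\begin{table}[htb]
\centering
\begin{tabular}{lllll}
Function & Variable & Degree & Specializations & Their number \\ \hline
$Z$ & $x_1$ & $n-1$ & $\omega y_j$ & $n$ \\
$Z_\HT$ & $x_1$ & $2n-1$ & $\omega^{\pm1}y_j$ & $2n$ \\
$Z_\QT/z_1$ & $z_1$ & $4n-3$ & $\omega^{\pm1}z_k$, $2\le k\le2n$ & $4n-2$ \\
$Z_\V/\phi(x_1)$ & $w(x_1)$ & $n-1$ & $w(\omega y_j)$ & $n$
\end{tabular}
\caption{Data for the interpolation.}
\label{t:deg}
\end{table}

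\begin{proof}
For the right sides, use the bound $n+d-2$ on the degree of $D_{P,d}$.

The label $x_1$ occurs in $n$ cells for $Z$ and in $2n$ cells for $Z_\HT$.  For
$Z_\QT$, the label $z_1$ occurs in the cell $(1,1)$, which has weight $z_1$,
and in $4n-2$ others.  In each case exactly one of these cells contains a $1$
and has weight $1$, and the others have weights of degree $1$.

In $Z_\V$, positive powers of $x_1$ come only from the $n$ cells of the first
row and from $K(x_1)_{10}$.  When this component occurs, the first row contains
a $1$.  So no exponent of $x_1$ exceeds $n$.  The Laurent polynomials
$\phi(x_1)$ and $\phi(\bx_1)$ are coprime, so $\phi(x_1)$ divides $Z_\V$ by
\eqref{e:flip}.  The quotient has exponents at most $n-1$ and is invariant
under $x_1\mapsto\bx_1$.  It is therefore a polynomial in $w(x_1)$ of degree at
most $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:z}]
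Both sides are $1$ for $n=0$.  Assume one of the formulas for $n-1$.  By
Lemma~\ref{l:rec}, there is a constant $c$ with $|c|=1$ such that the left side
minus $c$ times the right side vanishes when $z_1=\omega z_2$.  By
Lemma~\ref{l:sym}, this difference, divided as in Table~\ref{t:deg}, vanishes
at all of the specializations in the table.  By Lemma~\ref{l:deg}, it has more
roots than its degree, so it is zero.
\end{proof}

\section{Enumerations}
\label{s:enum}

By Lemma~\ref{l:count} and Theorem~\ref{th:z}, when all variables are $1$,
\begin{equation}
\label{e:counts}
A(n)=|S_1|, \quad A_\HT(2n)=|S_1S_2|, \quad A_\QT(4n)=|S_1^3S_2|, \quad
A_\V(2n+1)=3^{-\binom n2}|S_\V|.
\end{equation}
This already proves the quarter-turn formula.  To evaluate the rest, we put
$z_k=q^k$ and let $q\to1$, as in the usual proof of Weyl's dimension formula.

For $S_d$, the columns of $M$ are monomials $z^e$ with exponents $3(i-1)$ and
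$3(j-1)+d$.  Up to a power of $q$, $\det M$ is the Vandermonde determinant of
the numbers $q^e$.  So in the limit
$$|S_d|=3^{-\binom n2}\,\frac{\prod_{e<e'}(e'-e)}{\prod_{k<l\le2n}(l-k)}.$$
Match the exponent $3(i-1)$ with the index $i$, and the exponent $3(j-1)+d$
with the index $n+j$.  Each of the $2\binom n2$ pairs of exponents of the same
kind contributes $3$ to the fraction, and the mixed pairs give
$$|S_d|=3^{\binom n2}\prod_{i,j}\frac{|3(j-i)+d|}{j-i+n}.$$
The number $3(j-i)+d$ is negative for exactly $\binom n2$ pairs.  This proves
the formulas for $A(n)$ and $A_\HT(2n)$.

For $S_\V$, define the Chebyshev polynomials $U_e$ by
$U_e(w(z))=(z^e-\bz^e)/(z-\bz)$.  For $e\ge1$, $U_e$ is monic of degree $e-1$.
With $P=w^3-3w$, we have
$$U_1=1, \qquad U_2=w, \qquad U_{-e}=-U_e, \qquad PU_e=U_{e+3}+U_{e-3}.$$
It follows that a unitriangular change of columns turns the functions $P^k$ and
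$wP^k$ with $0\le k<n$ into the $U_e$ with $0<e<3n$ and $3\nmid e$.  Up to sign
and order, these are the $U_{e_k}$ with
$$e_k=3(k-n)-1, \qquad 1\le k\le2n.$$
Write $[m]=q^m-q^{-m}$ and $w_m=w(q^m)$.  Then $U_e(w_l)=U_l(w_e)\,[e]/[l]$,
and $\det U_l(w_{e_k})$ is the Vandermonde determinant of the $w_{e_k}$.  Hence
$$3^{\binom n2}S_\V=\pm\prod_{k\le2n}\frac{[e_k]}{[k]}
\prod_{k<l\le2n}\frac{w_{e_l}-w_{e_k}}{w_l-w_k}
\ \longrightarrow\ \pm\prod_{k\le2n}\frac{e_k}{k}
\prod_{k<l\le2n}\frac{e_l^2-e_k^2}{l^2-k^2}.$$
Since $e_l-e_k=3(l-k)$ and $\binom{2n}2-2\binom n2=n^2$, equation
\eqref{e:counts} gives
$$A_\V(2n+1)=3^{n^2}\prod_{k\le l\le2n}\frac{|e_k+e_l|}{k+l}.$$
Each factor equals $|3m+1|/(m+2n+1)$, where $m=k+l-2n-1$.  An integer $m$ with
$|m|\le2n$ occurs $\lfloor(2n+1-|m|)/2\rfloor$ times.  It occurs equally often
as $j-i$ with $i,j\le2n+1$ and $j$ even.  Of the $n(2n+1)$ factors, $n$ have
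$m=0$, and so $n^2$ have $m<0$.  This gives the formula for $A_\V(2n+1)$ and
completes the proof of Theorem~\ref{th:main}. \qed

\begin{remark}
Apart from the factor $3^{-\binom n2}$, the polynomials $S_1$ and $S_2$ are the
Schur functions of shapes $(n-1,n-1,\ldots,1,1)$ and $(n,n-1,n-1,\ldots,1,1)$,
and $S_\V$ is the character of $\mathrm{Sp}(4n)$ of the first shape.  This is
how they appear in \cite{O}.
\end{remark}

\section{Discussion}
\label{s:discuss}

The essential use of $\omega^3=1$ is the last relation in \eqref{e:third}.  A
deleted row and a deleted column contribute linear factors with the same root
$t$, and $t$ is the third root of the cubic.  For other values of $\omega$ the
two roots differ, and our determinant no longer solves the recurrence.  So the
argument is specific to plain enumeration.  It does not replace the
determinants and Pfaffians of \cite{K2} for the weighted enumerations treated
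there.

The traces describe matrices of even order, whose quadrants meet without a
middle row or column.  Quarter-turn symmetric ASMs of odd order were counted in
\cite{RS2} by way of Pfaffians.

\begin{question}
Can the rotational classes of odd order be counted as briefly, by inserting an
operator for the middle row and column into the traces?
\end{question}

\begin{thebibliography}{99}

\bibitem{AD} J.-C. Aval and P. Duchon, \emph{Enumeration of alternating sign
matrices of even size (quasi-)invariant under a quarter-turn rotation},
Electron. J. Combin. \textbf{17} (2010), arXiv:0910.3047.

\bibitem{B} R. J. Baxter, \emph{Exactly solved models in statistical
mechanics}, Academic Press, 1982.

\bibitem{DZZ} P. Di Francesco, P. Zinn-Justin, and J.-B. Zuber, \emph{Sum rules
for the ground states of the $O(1)$ loop model on a cylinder and the XXZ spin
chain}, arXiv:math-ph/0603009.

\bibitem{F} I. Fischer, \emph{Short proof of the ASM theorem avoiding the
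six-vertex model}, J. Combin. Theory Ser. A \textbf{144} (2016), 139--156.

\bibitem{FZ} T. Fonseca and P. Zinn-Justin, \emph{On the doubly refined
enumeration of alternating sign matrices and totally symmetric
self-complementary plane partitions}, Electron. J. Combin. \textbf{15} (2008),
arXiv:0803.1595.

\bibitem{I} A. G. Izergin, \emph{Partition function of the six-vertex model in
a finite volume}, Soviet Phys. Dokl. \textbf{32} (1987), 878--879.

\bibitem{Ko} V. E. Korepin, \emph{Calculation of norms of Bethe wave
functions}, Comm. Math. Phys. \textbf{86} (1982), 391--418.

\bibitem{K1} G. Kuperberg, \emph{Another proof of the alternating-sign matrix
conjecture}, Internat. Math. Res. Notices (1996), 139--150.

\bibitem{K2} G. Kuperberg, \emph{Symmetry classes of alternating-sign matrices
under one roof}, Ann. of Math. \textbf{156} (2002), 835--866,
arXiv:math/0008184.

\bibitem{MRR} W. H. Mills, D. P. Robbins, and H. Rumsey, \emph{Alternating sign
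matrices and descending plane partitions}, J. Combin. Theory Ser. A
\textbf{34} (1983), 340--359.

\bibitem{O} S. Okada, \emph{Enumeration of symmetry classes of alternating sign
matrices and characters of classical groups}, J. Algebraic Combin. \textbf{23}
(2006), 43--69, arXiv:math/0408234.

\bibitem{RS1} A. V. Razumov and Yu. G. Stroganov, \emph{On refined enumerations
of some symmetry classes of ASMs}, arXiv:math-ph/0312071.

\bibitem{RS2} A. V. Razumov and Yu. G. Stroganov, \emph{Enumeration of
quarter-turn symmetric alternating-sign matrices of odd order}, Theoret. Math.
Phys. \textbf{149} (2006), 1639--1650, arXiv:math-ph/0507003.

\bibitem{R} D. P. Robbins, \emph{Symmetry classes of alternating sign
matrices}, arXiv:math/0008045.

\bibitem{S1} Yu. G. Stroganov, \emph{A new way to deal with Izergin--Korepin
determinant at root of unity}, arXiv:math-ph/0204042.

\bibitem{S2} Yu. G. Stroganov, \emph{Izergin--Korepin determinant reloaded},
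arXiv:math-ph/0409072.

\bibitem{T} O. Tsuchiya, \emph{Determinant formula for the six-vertex model
with reflecting end}, J. Math. Phys. \textbf{39} (1998), 5946--5951.

\bibitem{Z} D. Zeilberger, \emph{Proof of the alternating sign matrix
conjecture}, Electron. J. Combin. \textbf{3} (1996), no.~2, R13.

\end{thebibliography}

\end{document}
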